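\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Rr}{\mathbb R}
\newcommand{\BS}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\St}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\ii}{\mathbf i}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Dipoles and the inviscid limit]{Remarks on vortex dipoles and the weak inviscid limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that weak vanishing viscosity limits of 2D Navier-Stokes solutions in a bounded domain solve the Euler equations unless vorticity of both signs concentrates at the same interior points, and we bound the error by the square of the concentrated circulation. We also prove that this exception occurs. There are solutions with uniformly bounded total vorticity, with forces tending to zero in $L^\infty(0,T;L^2)$ and with data converging strongly to a circular vortex sheet, whose weak limit is not a weak solution of the Euler equations. Thus any superlinear integrability of the vorticity is sufficient, and integrability alone is not.
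\end{abstract}

\maketitle

\section{Introduction}

At high Reynolds numbers the resolved part of a flow feels the unresolved part through the Reynolds stress. Neglecting viscosity and forces, a coarse-grained velocity obeys
\begin{equation}\label{ER}
\pa_tu+\na\cdot(u\otimes u+R)+\na p=0,\qquad \na\cdot u=0,
\end{equation}
where the symmetric tensor $R$ is the covariance of the small scale velocity. The Euler equations describe the limit of vanishing viscosity when $\na\cdot R$ degenerates to a gradient.

In two dimensions a simple structure carries stress at arbitrarily small scales. Two vortices of circulations $\pm\Gamma$, whose cores and separation have size $\eps$, have
\[
\text{energy}\sim\Gamma^2,\qquad \text{impulse}\sim\Gamma\eps,\qquad \text{speed}\sim\Gamma/\eps .
\]
As $\eps\to0$ this dipole disappears from the weak limit and its total vorticity stays bounded. Its momentum flux, the product of impulse and speed, remains of order $\Gamma^2$.

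Convergence to a smooth Euler flow is governed by Kato's criterion \cite{Kato}, which concerns a thin layer at the wall. Constantin and Vicol \cite{CV} considered instead weak limits, under hypotheses made only in the interior. They proved that in 2D such limits are weak Euler solutions if the vorticities $\om_n$ satisfy
\begin{equation}\label{CV}
\sup_n\sup_t\int_K|\om_n|^2dx<\infty
\end{equation}
on all compact subsets $K$ of the domain. They also gave a structure function criterion, which was refined by Drivas and Nguyen \cite{DN}. Other interior conditions are studied in \cite{BLN}. The weakest condition on the size of the vorticity known to us is due to Constantin, Lopes Filho, Nussenzveig Lopes and Vicol \cite{CLNV}. For unforced flows in simply connected domains they replace \eqref{CV} by the two assumptions
\begin{gather}
\sup_n\sup_t\int_K|\om_n|\,dx<\infty,\label{mass}\\
\lim_{r\to0}\sup_n\int_0^T\sup_{x\in K}\int_{B(x,r)}|\om_n|\,dy\,dt=0.\label{noncon}
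\end{gather}

One would like to know whether \eqref{mass} alone is enough. This is the viscous form of the concentration-cancellation question of DiPerna and Majda \cite{DM1,DM2}. The answer is positive for steady flows \cite{DM2}, and for vorticity of one sign \cite{Delort,Schochet}. On the other hand, Bru\`e, Colombo and Kumar \cite{BCK} used a single fast Lamb-Chaplygin dipole, together with time averaging, to construct wild Euler solutions with integrable vorticity. Li \cite{Li} adapted their scheme to obtain weak solutions with bounded total vorticity from vortex sheets of arbitrary sign. In these schemes the error is the divergence of a stress that is small in $L^1$. It is not controlled as a force in $L^2$, and the solutions are not claimed to be inviscid limits.

We establish two results, for forces in the energy class $L^2(0,T;L^2)$ used in \cite{DN} and in the 3D theorem of \cite{CV}. The first is that dipoles are the only obstruction. We bound the failure of the Euler equations by the square of the circulation that concentrates with both signs. In particular \eqref{mass} can be dropped, and \eqref{noncon} is needed only in measure in time, and at each point only for one of the two signs.

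The second and main result is that this obstruction is real, so that \eqref{mass} alone is not enough. Every smooth, compactly supported solution of \eqref{ER} is a weak limit of Navier-Stokes solutions with bounded total vorticity and with forces tending to zero strongly in $L^\infty(0,T;L^2)$. The energy of the fluctuation is prescribed, and this allows the data to converge strongly to a vortex sheet. The use of one fast dipole comes from \cite{BCK}, and the relation between stress and total vorticity parallels the perturbation lemma of \cite{Li}. What is new is a way of steering the dipole with a force that is small in $L^2$. Control of ideal flows by small forces, over long times and without bounds on the vorticity, was studied by Shnirelman \cite{Shn}. We do not settle the case in which the forces are exactly zero.

Section 2 contains the convergence result and Section 3 the construction. Section 4 discusses what remains open.

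Throughout, $\Omega\subset\Rr^2$ is a bounded smooth domain and $T<\infty$. The Navier-Stokes equations are
\begin{equation}\label{NS}
\pa_tu+u\cdot\na u-\nu\Delta u+\na p=f,\qquad\na\cdot u=0,\qquad u|_{\pa\Omega}=0 .
\end{equation}
We write $x^\perp=(-x_2,x_1)$, $\om=\na^\perp\cdot u$ and $\om=\om^+-\om^-$ with $\om^\pm=\max(\pm\om,0)$. The Biot-Savart operator of the plane is $\BS=\na^\perp\Delta^{-1}$, where $\Delta^{-1}$ is the logarithmic potential. A divergence-free $u\in L^2(0,T;L^2(\Omega))$ is a weak solution of the Euler equations with force $f$ if
\begin{equation}\label{weak}
N_\Phi(u,f):=\int_0^T\!\!\int_\Omega \big(u\cdot\pa_t\Phi+(u\otimes u):\na\Phi+f\cdot\Phi\big)\,dx\,dt
\end{equation}
vanishes for all divergence-free $\Phi\in C_0^\infty((0,T)\times\Omega)$. The norm $\|\na\Phi\|_\infty$ is taken with the operator norm on matrices.

\section{Convergence}

We measure the strength of the dipoles in a ball by
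\[
m_n(x,t;r)=\min\Big\{\int_{B(x,r)}\om_n^+(y,t)\,dy,\ \int_{B(x,r)}\om_n^-(y,t)\,dy\Big\}.
\]

\begin{thm}\label{conv}
Let $u_n$ be Leray solutions of \eqref{NS} with viscosities $\nu_n\to0$, data bounded in $L^2(\Omega)$, and forces $f_n\rightharpoonup f$ in $L^2(0,T;L^2(\Omega))$. Let $E=\sup_{n,t}\|u_n(t)\|_{L^2}^2$, and let $u_n\rightharpoonup u_\infty$ in $L^2(0,T;L^2(\Omega))$. If the compact set $K\subset\Omega$ contains the spatial support of the test field $\Phi$ in its interior, then for all small $r$
\begin{equation}\label{defect}
|N_\Phi(u_\infty,f)|\le\|\na\Phi\|_\infty\liminf_{n\to\infty}\int_0^T\min\Big\{2E,\ \frac1{\pi^2r^2}\int_Km_n(x,t;r)^2dx\Big\}dt .
\end{equation}
In particular, $u_\infty$ is a weak solution of the Euler equations with force $f$ if, for every compact $K\subset\Omega$,
\begin{equation}\label{nodip}
\lim_{r\to0}\limsup_{n\to\infty}\int_0^T\min\Big\{1,\ \sup_{x\in K}m_n(x,t;r)\Big\}dt=0 .
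\end{equation}
\end{thm}

\begin{rem}\label{orlicz}
Each of \eqref{CV} and \eqref{noncon} implies \eqref{nodip}. So does the one-sided bound $\sup_n\int_0^T\!\int_KA(\om_n^-)\,dx\,dt<\infty$ for all $K$, whenever $A\ge0$ and $A(s)/s\to\infty$ as $s\to\infty$.
\end{rem}

\noindent{\bf Proof.} We apply the argument of Delort and Schochet \cite{Delort,Schochet} on time slices. By the equation, the functions $t\mapsto\int u_n\cdot\varphi\,dx$ are equicontinuous for each divergence-free $\varphi\in C_0^\infty(\Omega)$. Hence $u_n(t)\rightharpoonup u_\infty(t)$ in $L^2$ for almost all $t$, as in \cite{DN}. The linear terms pass to the limit, so
\[
N_\Phi(u_\infty,f)=-\lim_{n\to\infty}\int_0^TI_n\,dt,\qquad I_n(t)=\int_\Omega(u_n\otimes u_n-u_\infty\otimes u_\infty):\na\Phi\,dx,
\]
and $|I_n|\le2E\|\na\Phi\|_\infty$. Let $d_n(t)=(\pi r)^{-2}\int_Km_n^2\,dx$. Fix a time at which $u_n\rightharpoonup u_\infty$ and all $u_n$ are in $H^1$, and a subsequence along which $d_n\to d<\infty$. By dominated convergence, \eqref{defect} follows if we show that $\limsup|I_n|\le\|\na\Phi\|_\infty d$ along a further subsequence.

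If $\chi$ is a cutoff between $B(x,r/4)$ and $B(x,r/2)$, then $|\int\chi\om_n|\le C\sqrt E$. Therefore
\begin{equation}\label{onesided}
\int_{B(x,r/4)}|\om_n|\le2m_n(x;r/2)+C\sqrt E .
\end{equation}
Also $m_n(x;r/2)\le m_n(x';r)$ for $x'\in B(x,r/2)$, so $m_n(x;r/2)^2\le4\pi d_n$ for $x$ in the spatial support $K_1$ of $\Phi$. Thus $\om_n$ is bounded in $L^1$ near $K_1$, and we may assume that $\om_n^\pm\rightharpoonup\mu^\pm$ there as measures. The measure $\om_\infty=\mu^+-\mu^-$ is the curl of an $L^2$ field. Testing with shrinking cutoffs shows that it has no atoms. So $\mu^+$ and $\mu^-$ have the same atoms $x_i\in K_1$, with the same masses $\Gamma_i$. We have $\liminf m_n(x;r)^2\ge\sum_{x_i\in B(x,r)}\Gamma_i^2$, and Fatou's lemma gives
\begin{equation}\label{atoms}
\sum_i\Gamma_i^2\le\pi d .
\end{equation}

Let $\varsigma_n=\chi(\om_n-\om_\infty)$, where now $\chi$ is a cutoff equal to 1 near $K_1$ and supported where $\om_n$ is bounded in $L^1$. Near $K_1$ the field $u_n-u_\infty-\BS\varsigma_n$ is harmonic and tends to zero weakly, hence uniformly. It follows that
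\[
I_n+o(1)=\int(\BS\varsigma_n\otimes\BS\varsigma_n):\na\Phi\,dx=\frac1{4\pi}\iint\frac{(x-y)\cdot(\Phi(x)-\Phi(y))}{|x-y|^2}\,d\varsigma_n(x)\,d\varsigma_n(y).
\]
The second equality is obtained by symmetrization for smooth $\varsigma_n$. It extends by mollification, because $\varsigma_n\in H^{-1}$ has no atoms. The kernel is bounded by $\|\na\Phi\|_\infty$ and is continuous away from the points $(x,x)$ with $x\in K_1$. Moreover $\varsigma_n\rightharpoonup0$, and weak limits of $|\varsigma_n|$ give mass at most $2\Gamma_i$ to $x_i$ and have no other atoms in $K_1$. Hence $\limsup|I_n|\le\frac1{4\pi}\|\na\Phi\|_\infty\sum(2\Gamma_i)^2$. With \eqref{atoms}, this proves \eqref{defect}.

Now assume \eqref{nodip} and fix a small $r_0$. At the times when $\sup_Km_n(\cdot;r_0)\le1$, the inequality \eqref{onesided} bounds the mass of $\om_n$ near $K$ by a constant $C(r_0)$. At these times $d_n\le C(r_0)\sup_Km_n(\cdot;r)$ for small $r$. The measure of the set of remaining times is at most the integral in \eqref{nodip} with radius $r_0$. We let $n\to\infty$, then $r\to0$, then $r_0\to0$ in \eqref{defect}. \qed

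\section{Concentration}

In this section $\Omega$ is simply connected. For a symmetric matrix $R$ we denote by $[R]$ the difference between its largest and smallest eigenvalues.

\begin{thm}\label{flex}
Let $u$ and $R$ be smooth, compactly supported in $[0,T]\times\Omega$, and satisfy \eqref{ER}. Let $e(t)>0$ be such that
\begin{equation}\label{budget}
\tfrac12\|u(t)\|_{L^2}^2+e(t)\ \text{ is constant},\qquad\int_\Omega[R]\,dx\le e(t).
\end{equation}
Then for any positive $\nu_n\to0$ there are smooth solutions $u_n$ of \eqref{NS}, with viscosities $\nu_n$ and forces $f_n$, such that, uniformly in $t\in[0,T]$,
\[
\|f_n\|_{L^2}\to0,\quad\|u_n-u\|_{L^1}\to0,\quad\|u_n-u\|_{L^2}^2\to2e,\quad\|\om_n-\om\|_{L^1(\Omega)}\le C\sqrt e+o(1).
\]
The constant $C$ is absolute.
\end{thm}

\begin{thm}\label{sheet}
Let $B(0,2r_0)\subset\Omega$ and $u_0=x^\perp\mathbf 1_{B(0,r_0)}$. For any positive $\nu_n\to0$ there are smooth solutions $u_n$ of \eqref{NS}, with viscosities $\nu_n$ and forces $f_n$, such that
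\[
\|u_n(0)-u_0\|_{L^2}\to0,\qquad\sup_t\|f_n(t)\|_{L^2}\to0,\qquad\sup_n\sup_t\|\om_n(t)\|_{L^1(\Omega)}<\infty,
\]
and $u_n$ converges weakly in $L^2$, at every time, to a field which is not a weak solution of the unforced Euler equations.
\end{thm}

\begin{rem}
Together with Remark \ref{orlicz} this gives a dichotomy. Let $A\ge0$ be convex and increasing. In the setting of Theorem \ref{conv}, local bounds on $\sup_t\int A(|\om_n|)\,dx$ force all weak limits to solve the Euler equations if and only if $A$ is superlinear.
\end{rem}

\begin{rem}
Theorem \ref{flex} applies to every time-independent, divergence-free $u\in C_0^\infty(\Omega)$, $u\neq0$, with $R=-u\otimes u$ and $e=\|u\|_{L^2}^2$. Multiplying $u$ by a small constant shows that the quadratic dependence on $m_n$ in \eqref{defect} is optimal.
\end{rem}

\noindent{\bf Proof of Theorem \ref{sheet}.} We use a mixing layer of the type introduced in \cite{Sz,BSW}. Let $H$ be smooth and nonincreasing, with $H=1$ on $(-\infty,-1]$ and $H(\xi)+H(-\xi)=1$. For $0<t\le T+1$, $r=|x|$ and small $c>0$ we set $\xi=(r^4-r_0^4)/(ct)$ and
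\[
u=H(\xi)x^\perp,\qquad R=\frac S{r^2}(x\otimes x^\perp+x^\perp\otimes x),\qquad S=\frac c{4r^2}\int_{-1}^\xi\xi'H'(\xi')\,d\xi' .
\]
Since $H'$ is even, $S=0$ for $|\xi|\ge1$. We have $\na\cdot R=r^{-3}\pa_r(r^2S)x^\perp=-\pa_tu$, and $u\cdot\na u$ is a gradient. So \eqref{ER} holds. The field $\pa_tu$ is not a gradient, so $u$ does not solve the Euler equations. Its total vorticity is bounded in $t$, and
\[
e(t):=\tfrac12\|u_0\|_{L^2}^2-\tfrac12\|u(t)\|_{L^2}^2=\frac{\pi ct}4\int H(1-H)\,d\xi,\qquad\int[R]\,dx=2\int|S|\,dx\le Cc^2t .
\]
Thus \eqref{budget} holds if $c$ is small. We apply Theorem \ref{flex} to $u(\cdot,t+1/l)$ and let $l=l(n)\to\infty$ slowly. The data converge strongly because $e(1/l)\to0$ and $u(1/l)\to u_0$ in $L^2$. \qed

\medskip
For Theorem \ref{flex} we use the vorticity formulation. Let $\BS_\Omega$ be $\na^\perp$ composed with the inverse Dirichlet Laplacian. Then $\|\rho\|_{-1}:=\|\BS_\Omega\rho\|_{L^2}$ is the norm of $H^{-1}(\Omega)$. We put
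\[
\EE(\om)=\pa_t\om+\na\cdot(\om\,\BS_\Omega\om),\qquad\St(R)=-\na^\perp\cdot(\na\cdot R),
\]
so that \eqref{ER} reads $\EE(\om)=\St(R)$. Duality pairings are denoted by $(\cdot,\cdot)$.

\begin{prop}\label{step}
Let $\bar\om$ and the symmetric tensor $R$ be smooth and compactly supported in $[0,T]\times\Omega$. Let $\bar u=\BS_\Omega\bar\om$ and $P(t)=\int R:\na\bar u\,dx$. Let $e(t)>0$ be smooth, with $\int[R]\,dx\le e$. For every $\eta>0$ there are $\om'$, $R'$ of the same kind such that, with $u'=\BS_\Omega\om'$ and for all $t$,
\begin{gather}
\|u'-\bar u\|_{L^1}\le\eta,\qquad\big|\|u'-\bar u\|_{L^2}^2-2e\big|\le\eta,\qquad\|\om'-\bar\om\|_{L^1}\le C\sqrt e+\eta,\label{P1}\\
\big\|\big(\EE(\om')-\St(R')\big)-\big(\EE(\bar\om)-\St(R)\big)\big\|_{-1}\le\eta,\label{P2}\\
\int[R']\,dx\le\eta,\qquad\Big|\int R':\na u'\,dx-\dot e-P\Big|\le\eta,\qquad\|\St(R')\|_{-1}\le C\frac{|\dot e|+|P|}{\sqrt e}+\eta .\label{P3}
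\end{gather}
The constant $C$ is absolute.
\end{prop}

\noindent{\bf Proof of Theorem \ref{flex}.} We apply the proposition twice, with tolerance $\eta^2$. First we apply it to $(\om,R,e)$. The energy identity for \eqref{ER} and \eqref{budget} give $\dot e+P=0$. Hence $\int[R']$ and $|\int R':\na u'|$ are at most $\eta^2$. Then we apply it to $(\om',R')$ with the constant energy $\eta^2$. The last bound in \eqref{P3} gives $\|\St(R'')\|_{-1}\le C\eta$, and so $\|\EE(\om'')\|_{-1}\le C\eta$. Since $\Omega$ is simply connected, $u''=\BS_\Omega\om''$ is a smooth solution of the Euler equations with a force of size $C\eta$ in $L^\infty(0,T;L^2)$. It satisfies \eqref{P1}, relative to $u$, with errors $O(\eta)$.

To impose the no-slip condition we cut off the stream function of $u''$ in a boundary layer of width $h$, as in \cite{Kato}. In the layer the new velocity, its time derivative and its tangential derivatives are bounded. Its normal derivative is $O(1/h)$ and its normal component is $O(h)$. So the force changes by a bounded field supported in the layer, whose $L^2$ norm is $O(\sqrt h)$. The added vorticity has mass at most $C\int_{\pa\Omega}|u''|+o(1)$ as $h\to0$. By the maximum principle, $\int_{\pa\Omega}|u''|=\int_{\pa\Omega}|u''-u|\le\|\om''-\om\|_{L^1}$.

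For each $\eta$ we fix $h$ small and obtain a smooth field $u^\eta$ vanishing near $\pa\Omega$. We take $u_n=u^{\eta(n)}$, with $\eta(n)\to0$ so slowly that $\nu_n\sup_t\|\Delta u_n\|_{L^2}\to0$, and we include the viscous term in the force. \qed

\medskip
It remains to prove Proposition \ref{step}. The perturbation is a dipole of size $\eps$ that runs around closed curves. To follow a curve of curvature $\kappa$ it needs a net circulation proportional to $\eps\kappa$. As $\kappa$ varies it exchanges circulation with the ambient fluid, and on average this exchange produces $\St(R)$. A small force can perform the exchange, because vorticity only has to be moved across the separatrix of the dipole. We need three lemmas.

\medskip
\noindent{\bf Loops.} A loop is a smooth closed curve $\gamma$ in $\Omega$, parametrized by arclength $s$ and possibly self-intersecting. Its tangent is $\tau$, its curvature is defined by $\tau'=\kappa\tau^\perp$, and $\av{\cdot}$ is the average in $s$. The measure $\sigma_\gamma=-\av{\kappa'\delta_{\gamma(s)}}$ belongs to $H^{-1}(\Omega)$. Integration by parts gives, for smooth $\phi$,
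\begin{equation}\label{sig}
(\sigma_\gamma,\phi)=-\av{(\tau\otimes\tau):\na\na^\perp\phi},\qquad(\St(R),\phi)=-\int R:\na\na^\perp\phi\,dx .
\end{equation}
We fix a short oriented segment in $\Omega$, and call a loop \emph{based} if it runs through this segment.

\begin{lem}\label{loops}
If $R\in C_0^\infty(\Omega)$ is symmetric and $\int[R]\,dx\le1$, then $\St(R)$ is a limit in $H^{-1}(\Omega)$ of measures $\sigma_\gamma$ with $\gamma$ based.
\end{lem}

\noindent{\bf Proof.} Let $\mathcal C$ be the set of such limits. Running $n_1$ times around one based loop and $n_2$ times around another shows that $\mathcal C$ is convex. Any loop $\gamma$ shares an arc with some based loop, and inserting many laps of $\gamma$ there shows that $\sigma_\gamma\in\mathcal C$. Circles give $0\in\mathcal C$.

Let $\phi\in H_0^1(\Omega)$ and $\Lambda=\sup_\gamma(\sigma_\gamma,\phi)\ge0$. By the Hahn-Banach theorem it suffices to show that $(\St(R),\phi)\le\Lambda$. Let $\phi_h$ be a mollification at a small scale $h$. Averaging over translates gives $(\sigma_\gamma,\phi_h)\le\Lambda$ for small loops near the support of $R$. Let thin ellipses with major axis along a unit vector $\xi$ shrink to a point of this support. By \eqref{sig} we obtain $-(\xi\otimes\xi):\na\na^\perp\phi_h\le\Lambda$ at that point. At each point, $R$ is a multiple of the identity plus $[R]\,\xi\otimes\xi$ for some unit $\xi$. Hence $(\St(R),\phi_h)\le\Lambda$, and we let $h\to0$. \qed

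\medskip
\noindent{\bf The dipole.} Let $B$ be the unit disk, $(r,\theta)$ the polar coordinates of $y\in\Rr^2$, and $\ii=(1,0)$. Let $k$ be the first positive zero of the Bessel function $J_1$. We recall that the first positive zero of $J_m$ increases with $m\ge0$. The Lamb-Chaplygin dipole \cite{MvH} is given by
\[
\Psi=\frac{2J_1(kr)}{kJ_0(k)}\sin\theta\quad(r\le1),\qquad\Psi=\Big(r-\frac1r\Big)\sin\theta\quad(r\ge1).
\]
We write $\psi_L=\Psi-y_2$, $V=\na^\perp\psi_L$ and $b=\na^\perp\Psi=V-\ii$. The vorticity is $\om_L=\Delta\Psi=-k^2\Psi\mathbf 1_B$. It is Lipschitz, and
\begin{equation}\label{LC}
\na\cdot(b\,\om_L)=0,\qquad\int y_2\,\om_L=2\pi,\qquad\|V\|_{L^2}^2=-(\om_L,\psi_L)=4\pi .
\end{equation}
In each of the half disks $\{\pm y_2>0\}\cap B$, the function $\Psi$ has one sign and one critical point, and its other level sets are connected closed curves. Since $J_2(kr)>0$ on $(0,1]$, we have
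\begin{equation}\label{nonorth}
\int_B\Psi^2J_2(kr)\cos2\theta\,dy\ne0 .
\end{equation}
Let $\Pi$ be the orthogonal projection of $L^2(B)$ onto the functions of $\Psi$. It is a conditional expectation, so it preserves boundedness. Functions on $B$ are extended by zero. The linearized operator is
\[
\LL\om=\na\cdot(b\,\om+\om_L\BS\om).
\]

The next lemma provides a mode that changes the energy of the dipole and a mode that turns it. The quadratic form in its proof is familiar from the stability theory of the dipole; see \cite{AC,AJQZ,LSZ}.

\begin{lem}\label{modes}
There are $\om_E\in L^\infty(B)$, even in $y_1$, and $\mu\in\Rr$ such that
\[
\LL\om_E=\mu\,\pa_1\om_L,\qquad\Pi\om_E=0,\qquad\int y_2\,\om_E=2\pi .
\]
For every $w>0$ there is $\om_T\in L^\infty(B)$, even in $y_1$ and in $y_2$, such that
\[
\LL\om_T=\na\cdot(y^\perp\om_L),\qquad\int\om_T=2\pi,\qquad\Pi\om_T\text{ is a multiple of }\mathbf 1_{B\cap\{|\Psi|<w\}} .
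\]
\end{lem}

\noindent{\bf Proof.} Let $\HH=k^{-2}+\Delta^{-1}$, acting on $L^2(B)$. For bounded $\om$ and smooth $\beta$,
\begin{equation}\label{LH}
\LL\om-\na\cdot(\om_L\na^\perp\beta)=k^2\,\na\cdot\big(\mathbf 1_B\,b\,(\HH\om-\beta)\big),
\end{equation}
and this vanishes if $\HH\om-\beta$ is a function of $\Psi$ in $B$.

Let $Z\subset L^2(B)$ be the orthogonal complement of $1,y_1,y_2$. The compression of $-\Delta^{-1}$ to $Z$ is compact, self-adjoint and commutes with rotations. An eigenfunction with eigenvalue $\xi^{-2}>0$ solves $\Delta\om=-\xi^2\om$, so we may take it to be $J_{|m|}(\xi r)e^{im\theta}$. For $m=0$ and $|m|=1$, membership in $Z$ gives $J_1(\xi)=0$ and $J_2(\xi)=0$ respectively. For $|m|\ge2$, matching the potential with $r^{-|m|}e^{im\theta}$ gives $J_{|m|-1}(\xi)=0$. Therefore $(\HH\om,\om)\ge0$ on $Z$, with equality only on the span of $J_0(kr)$ and $J_2(kr)e^{\pm2i\theta}$.

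Let $Y\subset Z$ consist of the functions that are even in $y_1$ and satisfy $\Pi\om=0$ and $\int y_2\om=0$. The compression of $\HH$ to $Y$ is a self-adjoint Fredholm operator. Its kernel lies in the span of $J_0(kr)$ and $J_2(kr)\cos2\theta$ and is orthogonal to $\Psi^2$. By \eqref{nonorth} it has dimension at most one. We have $\HH\om_L=-y_2$, hence $\HH\pa_2\om_L=-1$, and $\pa_2\om_L\in Y$. So the kernel is spanned by $\pa_2\om_L$.

Let $g\in L^\infty(B)$ be even in $y_1$, with $\int g=2\pi\varkappa$. By \eqref{LC},
\[
\big(\HH g-\tfrac\varkappa2|y|^2,\ \pa_2\om_L\big)=-\int g+2\pi\varkappa=0 .
\]
Hence there is $\om\in g+Y$ with $\HH\om-\frac\varkappa2|y|^2\perp Y$. This means that $\HH\om-\beta$ is a function of $\Psi$, where $\beta=\frac\varkappa2|y|^2-\mu y_2$ for some $\mu$. The function $\om$ is bounded, because $\Pi\om=\Pi g$ and $(1-\Pi)\om=k^2(1-\Pi)(\beta-\Delta^{-1}\om)$.

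For $\om_E$ we take $\varkappa=0$ and $g$ a multiple of $(1-\Pi)y_2$. For $\om_T$ we take $\varkappa=1$ and $g$ a multiple of $\mathbf 1_{B\cap\{|\Psi|<w\}}$, and we keep the part of $\om$ that is even in $y_2$, which removes $\mu$. We conclude by \eqref{LH}. \qed

\medskip
Let $\dot H^1$ be the space of functions on $\Rr^2$ with square integrable gradient, modulo constants. Its dual $\dot H^{-1}$ consists of the divergences of $L^2$ fields. Let $\mathcal G$ be the set of $\zeta\in H_0^1(B)$ that are functions of $\Psi$ and satisfy $\|\na\zeta\|_{L^2}\le1$. The next lemma says that energy and Kelvin's circulations are the only obstructions to inverting $\LL$ approximately.

\begin{lem}\label{range}
If $\rho\in\dot H^{-1}$ and $(\rho,\psi_L)=0$, then
\[
\inf_{\phi\in C_0^\infty(\Rr^2)}\|\rho+\LL\Delta\phi\|_{\dot H^{-1}}\le C\sup_{\zeta\in\mathcal G}|(\rho,\zeta)| .
\]
Moreover, for small $w$, every $\zeta\in\mathcal G$ satisfies $|\zeta|\le C\sqrt w$ on $\{|\Psi|<w\}$.
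\end{lem}

\noindent{\bf Proof.} The infimum equals the supremum of $(\rho,\zeta)$ over the $\zeta\in\dot H^1$ of norm at most one that annihilate all $\LL\Delta\phi$. For such $\zeta$ let $h=b\cdot\na\zeta\in L^2(\Rr^2)$. Since $\na^\perp\om_L=-k^2\mathbf 1_Bb$,
\[
0=(\LL\Delta\phi,\zeta)=-\int h\,(\Delta\phi+k^2\mathbf 1_B\phi)\,dy .
\]
So $\Delta h+k^2\mathbf 1_Bh=0$, and $h\in C^1$. The angular modes $|m|\le1$ of $h$ vanish outside $B$ because $h\in L^2$, and therefore they vanish everywhere. A mode $|m|\ge2$ can be nonzero only if $J_{|m|-1}(k)=0$, that is, $|m|=2$. In addition $\int_Bh\Psi^2=\int_B\na\cdot(b\,\zeta\Psi^2)=0$, so \eqref{nonorth} excludes $\cos2\theta$. The remaining solution is a multiple of $\pa_1\Psi=-b\cdot\na\psi_L$. Thus $\zeta=c\psi_L+\zeta'$ with $b\cdot\na\zeta'=0$.

In each of the four regions bounded by the unit circle and the horizontal axis, $\zeta'=G(\Psi)$ for some $G$. By the coarea formula its Dirichlet integral there is
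\[
\int G'(\lambda)^2\Big(\int_{\Psi=\lambda}|\na\Psi|\,dl\Big)d\lambda .
\]
In the two exterior regions the inner integral is infinite. So $\zeta'$ is constant outside $B$, and we may take the constant to be zero. It follows that $|c|\le C$ and that $\zeta'$ is a bounded multiple of an element of $\mathcal G$. This proves the first claim. In the half disks the inner integral is bounded below for small $|\lambda|$, and $G(0)=0$. The Cauchy-Schwarz inequality gives the second claim. \qed

\medskip
We will use the following observation. If $\zeta\in\mathcal G$ or $\zeta=\Psi$, then $\om_L\na\zeta$ is the gradient of a function in $H_0^1(B)$. Hence
\begin{equation}\label{kelvin}
\int\om_L\,U\cdot\na\zeta\,dy=0\qquad\text{for every bounded, divergence-free }U\text{ in }B .
\end{equation}

\medskip
\noindent{\bf Proof of Proposition \ref{step}.} It is enough to obtain the estimates with errors $O(\eta)$, where the constants depend only on $\Omega,\bar\om,R,e$. We choose, in this order, finitely many loops, the width $w$ in Lemma \ref{modes}, a length $\delta$, a corrector $\Xi_2$, and the size $\eps$. The constants in $O(\sqrt\delta)$ depend only on the data and the loops. The symbols $o(1)$, $O(1)$ and $O(\eps^p)$ refer to $\eps\to0$ with all earlier choices fixed, and are uniform in time. We extend the data smoothly to a slightly longer time interval, and we write $e=2\pi a^2$ with $a>0$.

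\smallskip
\emph{Step 1: the path.} By Lemma \ref{loops} and uniform continuity, there are a finite partition $\{t_l\}$ of $[0,T]$ and based loops $\gamma_l$ such that
\begin{equation}\label{approx}
\|e(t)\sigma_{\gamma_l}-\St(R(t))\|_{-1}\le\eta\qquad\text{for $t$ in a neighborhood of }[t_l,t_{l+1}] .
\end{equation}
Laps begin and end at the midpoint of the base segment. The center $X(t)$ of the dipole will run around $\gamma_{l-1}$ and switch to $\gamma_l$ when it first completes a lap after time $t_l$. Each lap will take a time $O(\eps)$, so \eqref{approx} holds for the current loop. We write $X=\gamma(s)$, where $\gamma$ is the concatenated curve. Its derivatives are bounded independently of $\eps$. From now on $\av{\cdot}$ is the average over the current lap, and $\int^s$ is the integral from the start of that lap, both at fixed $t$. Let
\[
W(s,t)=(\tau\otimes\tau):\na\bar u(\gamma(s),t),\qquad\alpha(s,t)=-\frac1a\int^s\big(W-\av W\big)\,ds' .
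\]
The function $\alpha$ vanishes at the end of each lap, so it is bounded and Lipschitz, uniformly in $\eps$. Testing \eqref{approx} with the stream function of $\bar u$ and using \eqref{sig} gives
\begin{equation}\label{work}
e\av W=P+O(\eta).
\end{equation}
We choose $w$ so small that $\sqrt w\,\sup a^2|\kappa'|\le\eta$. This fixes $\om_T$.

\smallskip
\emph{Step 2: the wake.} Given a center $X$ and a rotation $Q$, we associate to a profile $F(y)$ the function
\[
F^\sharp(x)=\eps^{-2}F(y),\qquad y=\eps^{-1}Q^T(x-X).
\]
Then $\|F^\sharp\|_{-1}\le\|F\|_{\dot H^{-1}}$. If $F$ is bounded and compactly supported, the embedding $L^{3/2}\subset H^{-1}$ gives
\begin{equation}\label{crude}
\|F^\sharp\|_{-1}=O(\eps^{-2/3}).
\end{equation}

Let $\chi$ be smooth and nondecreasing, equal to 0 on $(-\infty,-3]$ and to 1 on $[-2,\infty)$. Let $j\in C_0^\infty(-1,1)$ be even and nonnegative, with integral 1. For $\eps\ll\delta\ll1$ we define
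\[
\Theta_\eps(y)=\big(\chi(\eps y_1/\delta)-\chi(y_1)\big)\frac1\ell\,j\Big(\frac{y_2}\ell\Big),\qquad\ell=1+\eps y_1^2 .
\]
On its support, $-3\delta/\eps\le y_1\le-2$ and $|y_2|\le\ell\le2|y_1|$. Each vertical slice has mass at most one. Direct integration gives
\begin{equation}\label{W1}
\|\Theta_\eps\|_{L^1}\le\frac{3\delta}\eps,\quad\|\Theta_\eps\|_{L^2}\le C\eps^{-1/4},\quad\big\|\eps|y|\Theta_\eps\big\|_{L^2}\le C\sqrt\delta,\quad\|\BS\Theta_\eps\|_{L^\infty}\le C|\log\eps| .
\end{equation}
The function $\eps\Theta_\eps^\sharp$ is an average of measures with bounded density on Lipschitz arcs of length $O(\delta)$. By the trace theorem,
\begin{equation}\label{W2}
\|\eps\Theta_\eps^\sharp\|_{-1}\le C\sqrt\delta .
\end{equation}

Let $\Theta=(1-\chi(y_1))j(y_2)$. Since $|V|\le C(1+|y|)^{-2}$, we have $V\Theta_\eps\to V\Theta$ in $L^2$. Differences of the Biot-Savart kernel decay quadratically. Hence $\BS\Theta_\eps-\BS\Theta_\eps(0)$ converges uniformly on $B$ to a divergence-free field $V_\Theta$, whose stream function is even in $y_2$. Finally,
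\begin{equation}\label{W3}
-\pa_1\Theta_\eps=\chi'(y_1)\frac1\ell\,j\Big(\frac{y_2}\ell\Big)-D_\eps+\pa_2\Big(\frac{\ell'y_2}\ell\,\Theta_\eps\Big),\qquad D_\eps=\frac\eps\delta\,\chi'\Big(\frac{\eps y_1}\delta\Big)\frac1\ell\,j\Big(\frac{y_2}\ell\Big).
\end{equation}
The first term differs from $\chi'(y_1)j(y_2)$ by $o(1)$ in $\dot H^{-1}$, because the two have the same integral. The last term is $O(\sqrt\delta)$ in $\dot H^{-1}$ by \eqref{W1}. The functions $\eps^{-2}D_\eps(x/\eps)$ converge uniformly to
\[
D(x)=\delta^{-1}\chi'(x_1/\delta)\,x_1^{-2}j(x_2/x_1^2),
\]
which is a smooth probability density supported in $B(0,5\delta)$.

Let $Q_0(s)$ be the rotation taking $\ii$ to $\tau(s)$, and let
\[
M(x,s)=\kappa'(s)\,D\big(Q_0^T(x-\gamma(s))\big),\qquad z=-2\pi a\int^s\big(M-\av M\big)\,ds' .
\]
The function $\av M$ is an average of the measures $\av{\kappa'\delta_{\gamma+Q_0x'}}$ over $|x'|\le5\delta$. These are bounded in $H^{-3/4}$ by the trace theorem, and they converge weakly to $-\sigma_{\gamma_l}$ as $x'\to0$. So they converge strongly in $H^{-1}$. We fix $\delta$ so small that the wake stays in a compact subset of $\Omega$, that the terms $O(\sqrt\delta)$ below are at most $\eta$, and that
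\begin{equation}\label{deposit}
\|e\av M+\St(R)\|_{-1}\le2\eta .
\end{equation}

\smallskip
\emph{Step 3: the ansatz.} Let $q=-2\pi\kappa'(s)$. We determine $s(t)$ and the rotation $Q(t)$, close to $Q_0$, from $X=\gamma(s)$ and
\begin{equation}\label{motion}
\dot X=\bar u(X,t)+\frac a\eps\,Q\big[(1+\eps\mu\alpha)\,\ii+\eps^2q\,\BS\Theta_\eps(0)\big].
\end{equation}
The normal component of \eqref{motion} determines the angle from $\tau$ to $Q\ii$ as a function of $(s,t)$. This angle is $-\eps a^{-1}\bar u\cdot\tau^\perp+O(\eps^2|\log\eps|)$ in the Lipschitz norm. The tangential component is an ordinary differential equation for $s$, which we solve lap by lap. We obtain
\begin{equation}\label{rates}
\dot s=\frac a\eps+\bar u\cdot\tau+a\mu\alpha+o(1),\qquad Q^T\dot Q\,y=\Big(\frac{a\kappa}\eps+\varpi+o(1)\Big)y^\perp,
\end{equation}
where $\varpi=\kappa(\bar u\cdot\tau+a\mu\alpha)-\pa_s(\bar u\cdot\tau^\perp)$. We call a function of time \emph{moderate} if it is $O(1)$ and has Lipschitz constant $O(\eps^{-1})$. The quantities $X,Q,\kappa,q,\alpha,\varpi$ are moderate. So is $z$, in every $C^m$ norm.

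We set
\begin{equation}\label{ansatz}
\om'=\bar\om+\eps z+a\,\Xi^\sharp,\qquad\Xi=\om_L+\eps\,\Xi_1+\eps^2(q\,\Theta_\eps+\Xi_2),\qquad\Xi_1=\kappa\,\om_T+\alpha\,\om_E .
\end{equation}
Here $\Xi_2$ will be a finite sum of fixed functions $\Delta\phi$, $\phi\in C_0^\infty(\Rr^2)$, with moderate coefficients. The velocity is
\[
u'=\bar u+\eps v+\frac a\eps\,Q\,(\BS\Xi)(y),
\]
where $\eps v$ is the sum of $\eps\BS_\Omega z$ and the contribution of $a\Xi^\sharp$ through the regular part of the Green function. We have $\int\om_L=0$ and $\|\Xi-\om_L\|_{L^1}=O(\eps)$, so $v$ is bounded in $C^1$. Let $c$ be the value of $Q^Tv(X,t)$ computed with $\Xi_2$ omitted. It depends smoothly, uniformly in $\eps$, on $X,Q,a,\kappa,\alpha,q,z$, so it is moderate. Including $\Xi_2$ changes it by $O(\eps)$.

By \eqref{crude} and \eqref{W2},
\begin{equation}\label{lead}
\Big\|u'-\bar u-\frac a\eps QV(y)\Big\|_{L^2(\Omega)}=o(1),\qquad\|\om'-\bar\om\|_{L^1}\le a\|\om_L\|_{L^1}+O(\eps).
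\end{equation}
Together with \eqref{LC}, this gives \eqref{P1} for small $\eps$.

\smallskip
\emph{Step 4: the residual.} By the chain rule,
\begin{gather}
\EE(\om')=\pa_t(\bar\om+\eps z)+\na\cdot\big(u'(\bar\om+\eps z)\big)+\mathcal F^\sharp,\qquad\mathcal F=\pa_t(a\,\Xi)+a^2\eps^{-2}\,\na_y\cdot(U\,\Xi),\label{split}\\
U=\BS\Xi+\frac\eps a\,Q^T\big[(\bar u+\eps v)(X+\eps Qy)-\dot X\big]-\frac{\eps^2}a\,Q^T\dot Q\,y .\notag
\end{gather}
By \eqref{lead}, $u'-\bar u\to0$ in $L^{3/2}$, so $(u'-\bar u)\cdot\na\bar\om\to0$ in $H^{-1}$. Using \eqref{rates} and the definition of $z$, the first two terms of $\EE(\om')$ therefore equal
\begin{equation}\label{slow}
\EE(\bar\om)-e\big(M-\av M\big)+o(1)\qquad\text{in }H^{-1}(\Omega).
\end{equation}

From \eqref{motion} and \eqref{rates} we have $U=b+\eps U_1+\eps^2U_2$, where
\[
U_1=\BS\Xi_1-\mu\alpha\,\ii-\kappa y^\perp,\qquad|U_2|\le O(1)\,(|\log\eps|+|y|)\ \text{ on the support of }\Xi .
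\]
Uniformly on $B$,
\[
U_2=\BS\Xi_2+qV_\Theta+a^{-1}(c+Ay)+o(1),\qquad Ay=Q^T\big((Qy)\cdot\na\big)\bar u(X,t)-\varpi y^\perp .
\]
The matrix $A$ is moderate and traceless, and $A_{11}=W+O(\eps)$. We now expand $\mathcal F$. Errors are measured in $H^{-1}(\Omega)$, after applying $\sharp$.

For the part of $\Xi$ other than the wake, the flux $\eps^{-2}U\Xi$ equals
\[
\eps^{-2}b\,\om_L+\eps^{-1}(b\,\Xi_1+U_1\om_L)+b\,\Xi_2+U_1\Xi_1+U_2\om_L+o(1)\qquad\text{in }L^2 .
\]
The terms of order $\eps^{-2}$ and $\eps^{-1}$ are divergence-free, by \eqref{LC} and Lemma \ref{modes}. For the wake, \eqref{W1} shows that the flux is
\[
qU\Theta_\eps=q\,(-\ii\,\Theta_\eps+V\Theta)+O(\sqrt\delta)+o(1)\qquad\text{in }L^2,
\]
and we use \eqref{W3} for the divergence of its first term. For the time derivative, \eqref{rates}, \eqref{crude} and \eqref{W2} give
\[
\pa_t(a\,\Xi)=\dot a\,\om_L+a^2\kappa'\om_T-a\big(W-\av W\big)\om_E+O(\sqrt\delta)+o(1).
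\]
Adding these contributions and using \eqref{work}, we obtain
\begin{equation}\label{F}
\mathcal F=\rho+e\kappa'D_\eps+a^2\big(\LL\Xi_2+\kappa'\rho_1+\rho_2+a^{-1}\rho_3\big)+O(\eta)+o(1),
\end{equation}
where
\begin{align*}
\rho&=\dot a\,\om_L+\frac P{2\pi a}\,\om_E,&\rho_1&=\om_T-2\pi\big[\chi'(y_1)j(y_2)+\na\cdot(V\Theta+\om_LV_\Theta)\big],\\
\rho_2&=\na\cdot(U_1\Xi_1),&\rho_3&=\na\cdot\big(\om_L(c+Ay)\big)-A_{11}\om_E .
\end{align*}

\smallskip
\emph{Step 5: the corrector.} We apply Lemma \ref{range} to $\rho_1,\rho_2,\rho_3$.

Since $\int\om_T=2\pi$, we have $\rho_1\in\dot H^{-1}$. It is even in $y_2$ while $\psi_L$ is odd, so $(\rho_1,\psi_L)=0$. Let $\zeta\in\mathcal G$. The functions $\Theta$ and $\chi'j$ vanish on $B$, so \eqref{kelvin} gives
\[
|(\rho_1,\zeta)|=|(\om_T,\zeta)|=|(\Pi\om_T,\zeta)|\le C\sqrt w .
\]

The field $U_1$ is the skew gradient of a function even in $y_1$. The functions $\Xi_1$, $\psi_L$ and $\zeta$ are also even in $y_1$. So $\rho_2$ annihilates $\psi_L$ and $\mathcal G$, for all values of $\kappa$ and $\alpha$.

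The distribution $\rho_3$ annihilates $\mathcal G$, by \eqref{kelvin} and $\Pi\om_E=0$. Using $\psi_L=\Psi-y_2$, \eqref{kelvin} and \eqref{LC}, we find
\begin{equation}\label{pair}
\big(\na\cdot(\om_L(c+Ay)),\psi_L\big)=2\pi A_{22}=-2\pi A_{11},\qquad(\om_E,\psi_L)=-2\pi .
\end{equation}
So $\rho_3$ annihilates $\psi_L$ as well.

Consequently $\rho_2+a^{-1}\rho_3$ is a combination of finitely many fixed distributions, each of which can be approximated arbitrarily well in $\dot H^{-1}$ by elements $\LL\Delta\phi$. The coefficients are moderate, with bounds that do not depend on $\Xi_2$. The fixed distribution $\rho_1$ can be approximated to within $C\sqrt w$. By the choice of $w$, there is therefore $\Xi_2$ of the required form for which the third term in \eqref{F} is $O(\eta)$ in $\dot H^{-1}$.

Since $Q-Q_0=O(\eps)$, we have $e\kappa'D_\eps^\sharp=eM+o(1)$. Combining \eqref{split}, \eqref{slow}, \eqref{F} and \eqref{deposit}, we arrive at
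\begin{equation}\label{final}
\EE(\om')=\EE(\bar\om)-\St(R)+\rho^\sharp+O(\eta)+o(1)\qquad\text{in }H^{-1}(\Omega).
\end{equation}

\smallskip
\emph{Step 6: the new stress.} The functions $\om_L$ and $\om_E$ are bounded and have zero mean. Solving Neumann problems in $B$, we write $\rho^\sharp=\na^\perp\cdot F$, where $F$ is supported in $\overline{B(X,\eps)}$ and
\[
\|F\|_{L^2}\le C(|\dot e|+|P|)/\sqrt e,\qquad\|F\|_{L^1}=O(\eps).
\]
Let $N$ be the fundamental solution of the Laplacian, cut off smoothly at a small fixed radius. Then $\Delta N=\delta_0-N_0$ with $N_0\in C_0^\infty$. We put $G=N*F$ and $R'=-(\na G+\na G^T)$. This tensor is symmetric and compactly supported in $\Omega$, and
\[
\|R'\|_{L^1}=O(\eps),\qquad\St(R')=\rho^\sharp-\na^\perp\cdot(N_0*F)=\rho^\sharp+O(\eps).
\]
Thus \eqref{final} gives \eqref{P2}, and we have the first and last bounds in \eqref{P3}. Let $\psi'$ be the stream function of $u'$. By \eqref{sig}, \eqref{lead}, \eqref{LC} and \eqref{pair}, the work of the new stress is
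\[
-(\St(R'),\psi')=-a(\rho,\psi_L)+o(1)=4\pi a\dot a+P+o(1)=\dot e+P+o(1).
\]
This is the remaining bound in \eqref{P3}.

We now fix $\eps$ small and mollify $\om'$ and $R'$ in space and time. The functions $\om'$, $u'$, $R'$ and $\St(R')$ are continuous in time with values in $L^2$, $C(\overline\Omega)$, $L^1$ and $H^{-1}$ respectively. So their mollifications converge uniformly in these spaces, and the commutator arising from the flux $u'\om'$ tends to zero in $L^\infty(0,T;L^2)$. The error in \eqref{P2} is compactly supported in $\Omega$. Mollification at a sufficiently small scale therefore increases its norm by at most an absolute factor. All the estimates persist, and the proof is complete. \qed

\section{Discussion}

For forces in the energy class, Theorems \ref{conv} and \ref{sheet} locate the threshold of integrability of the vorticity for the weak inviscid limit. Any superlinear bound on one sign of the vorticity is enough. A bound on the total vorticity is not, even when the data and the forces converge strongly. The failure is not caused by anomalous dissipation. In our examples the viscous term is negligible, and the energy lost by the limit is stored in a dipole of vanishing size.

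We have no uniform bound on the curl of the forces. The examples therefore do not contradict Delort's theorem, although the singular part of the initial vorticity in Theorem \ref{sheet} has a sign. They also leave open whether \eqref{mass} is sufficient when the forces vanish identically, as in \cite{CLNV}, or are bounded in $H^1$, as in the 2D theorem of \cite{CV}. They do show that a positive answer in those cases would have to use more about the forces than their smallness in $L^2$. Whether a no-slip wall can generate such dipoles from smooth data remains unknown.

\begin{thebibliography}{99}

\bibitem{AC} K. Abe, K. Choi, Stability of Lamb dipoles, Arch. Ration. Mech. Anal. 244 (2022), 877--917.

\bibitem{AJQZ} K. Abe, I.-J. Jeong, G. Qin, W. Zhan, A variational family of traveling vortex dipoles: transition, uniqueness, and stability, arXiv:2609.17962.

\bibitem{BSW} C. Bardos, L. Sz\'ekelyhidi Jr., E. Wiedemann, Non-uniqueness for the Euler equations: the effect of the boundary, Russian Math. Surveys 69 (2014), 189--207.

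\bibitem{BLN} T. Barker, M. C. Lopes Filho, H. J. Nussenzveig Lopes, Absence of local anomalous dissipation and local energy balance in 2D incompressible flows away from the boundary, arXiv:2606.04218.

\bibitem{BCK} E. Bru\`e, M. Colombo, A. Kumar, Flexibility of two-dimensional Euler flows with integrable vorticity, arXiv:2408.07934.

\bibitem{CLNV} P. Constantin, M. C. Lopes Filho, H. J. Nussenzveig Lopes, V. Vicol, Vorticity measures and the inviscid limit, Arch. Ration. Mech. Anal. 234 (2019), 575--593.

\bibitem{CV} P. Constantin, V. Vicol, Remarks on high Reynolds numbers hydrodynamics and the inviscid limit, J. Nonlinear Sci. 28 (2018), 711--724.

\bibitem{Delort} J.-M. Delort, Existence de nappes de tourbillon en dimension deux, J. Amer. Math. Soc. 4 (1991), 553--586.

\bibitem{DM1} R. J. DiPerna, A. J. Majda, Concentrations in regularizations for 2-D incompressible flow, Comm. Pure Appl. Math. 40 (1987), 301--345.

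\bibitem{DM2} R. J. DiPerna, A. J. Majda, Reduced Hausdorff dimension and concentration-cancellation for two-dimensional incompressible flow, J. Amer. Math. Soc. 1 (1988), 59--95.

\bibitem{DN} T. D. Drivas, H. Q. Nguyen, Remarks on the emergence of weak Euler solutions in the vanishing viscosity limit, J. Nonlinear Sci. 29 (2019), 709--721.

\bibitem{Kato} T. Kato, Remarks on zero viscosity limit for nonstationary Navier-Stokes flows with boundary, in Seminar on Nonlinear Partial Differential Equations, MSRI Publ. 2, Springer, 1984, 85--98.

\bibitem{Li} S. Li, Global weak solutions to the two-dimensional Euler equations with initial vorticity of arbitrary sign, arXiv:2611.39779.

\bibitem{LSZ} Z. Li, P. Song, T. Zhou, On the stability of Lamb-Chaplygin dipole for the 2D Euler equation, arXiv:2605.01491.

\bibitem{MvH} V. V. Meleshko, G. J. F. van Heijst, On Chaplygin's investigations of two-dimensional vortex structures in an inviscid fluid, J. Fluid Mech. 272 (1994), 157--182.

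\bibitem{Schochet} S. Schochet, The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation, Comm. Partial Differential Equations 20 (1995), 1077--1104.

\bibitem{Shn} A. Shnirelman, On the $L^2$-instability and $L^2$-controllability of steady flows of an ideal incompressible fluid, Journ\'ees \'Equations aux D\'eriv\'ees Partielles (1999), Exp. 13, 1--8.

\bibitem{Sz} L. Sz\'ekelyhidi Jr., Weak solutions to the incompressible Euler equations with vortex sheet initial data, C. R. Math. Acad. Sci. Paris 349 (2011), 1063--1066.

\end{thebibliography}

\end{document}
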